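\documentclass[12pt, onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{coro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bz}{{\bf z}}
\newcommand{\bo}{{\bf 0}}
\newcommand{\ph}{\varphi}
\newcommand{\Cay}{\mathrm{Cay}}

\title{Completely regular codes based on Kronecker products: classification and uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
All pairs of matrices over a finite field whose Kronecker product is a parity
check matrix of a completely regular, or of a completely transitive, code are
determined. The intersection array of the product of two $q$-ary Hamming
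matrices of ranks $\rho\leq m$ is then studied for arbitrary codes, linear or
not. It occurs over an alphabet of size $Q$ if and only if $q^\rho$ or $q^m$
is a power of $Q$. For $\rho\geq 3$, such a code with $d=3$ is unique up to
equivalence if and only if $Q=q^m$, with one exception: for $\rho=3$ and even
$q\geq 4$ a new nonlinear code with the same parameters is constructed.
\end{abstract}

\section{Introduction}

Let $\Sigma$ be an alphabet of size $Q$. A {\em code} of length $n$ is a
nonempty set $C\subseteq\Sigma^n$, and $d$ denotes its minimum Hamming
distance. The {\em level} of a word $\bx$ is its distance $\ell(\bx)$ to $C$,
and the largest level is the {\em covering radius} $\rho$. Two codes are
{\em equivalent} if one is obtained from the other by permuting the positions
and, in each position, the symbols. For a matrix $H$ over $\F_Q$ we write
$C(H)$ for the linear code with parity check matrix $H$.

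\begin{definition}[\cite{Neum,Sole}]
A code is {\em completely regular} if every word of level $j$ has $b_j$
neighbors of level $j+1$ and $c_j$ neighbors of level $j-1$, where these
numbers depend only on $j$. They form the {\em intersection array}. A linear
code is {\em completely transitive} if its group of semilinear monomial
automorphisms is transitive on the cosets of each weight.
\end{definition}

For a prime power $q$ put $[j]=(q^j-1)/(q-1)$, and let $H^q_m$ be the
$m\times[m]$ parity check matrix of the $q$-ary Hamming code. Rif\`a and
Zinoviev \cite{RZ1} showed that $C(H^q_r\otimes H^q_s)$ is completely
transitive, with covering radius $\min\{r,s\}$ and
\begin{equation}\label{array}
b_j=\frac{(q^r-q^j)(q^s-q^j)}{q-1},\qquad c_j=q^{j-1}[j].
\end{equation}
We call this array $I_q(r,s)$. The same authors found it again for the
{\em lifted Hamming code} $L_q(r,s)$, which is $C(H^q_r)$ taken over
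$\F_{q^s}$ \cite{RZ2}. Later they allowed one of the two Hamming factors to be
defined over a subfield, and so obtained a code with this array over
$\F_{q^u}$ for every divisor $u$ of $r$ or $s$ \cite{RZ3}; see also the survey
\cite{BRZ}. The coset graphs of all these codes are bilinear forms graphs.
Metsch \cite{Met} and Gavrilyuk and Koolen \cite{GK} characterized many of
these graphs by their intersection arrays, but such results do not apply to
an unrestricted code, which has no coset graph.

Our first purpose is to remove all hypotheses on the factors.
Theorem~\ref{th:kron} lists all matrices $A,B$ for which $C(A\otimes B)$ is
completely regular, and all those for which it is completely transitive. The
codes in the list were known to be completely regular; the new fact is that
there are no others. Factors over different fields, products of more than two
factors and lifted codes are special cases. Two published statements are
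corrected on the way (Remark~\ref{rem:corr}).

Our second purpose is to remove linearity. Theorem~\ref{th:alph} gives all
alphabets and lengths for which the array (\ref{array}) occurs.
Theorem~\ref{th:uniq} decides, for all parameters with $\rho\geq3$ and $d=3$,
whether the code is unique. We do not consider uniqueness for $\rho=2$.

\section{Preliminary results}

Let $V$ be the column space of a matrix $H$ over $\F_Q$, and let $S$ be the set
of nonzero multiples of its columns. The {\em coset graph} of $C(H)$ is the
Cayley graph $\Cay(V,S)$. The {\em weight} of a vertex of a Cayley graph is its
distance from $0$. Call $H$ {\em projective} if it has independent rows and no
zero or proportional columns. In this case $C(H)$ is completely regular if and
only if the coset graph is distance-regular, and their arrays coincide
\cite[Sec.~11.1]{BCN}. It is completely transitive if and only if the
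semilinear bijections of $V$ preserving $S$ are transitive on the vectors of
each weight.

Dependent rows and zero columns affect neither property. If $C(H)$ is
completely regular, then each projective point occurring among the columns
occurs $c_1$ times, and a uniform repetition of the columns also affects
neither property. In $A\otimes B$ the multiplicities of the points multiply,
and a factor of rank one only repeats columns. So {\em it is enough to consider
projective factors of rank at least two}. We regard them up to row operations
and up to permuting and scaling columns, that is, as spanning sets of points of
a projective space.

\begin{lem}[\cite{RZ1,RZ2,RZ3}]\label{lem:known}
If $Q=q^u$, the code $C(H^Q_r\otimes H^q_s)$ over $\F_Q$ is completely regular
with array $I_q(ur,s)$.
\end{lem}

Indeed, $S$ is the set of tensors of rank one in
$\F_Q^r\otimes_{\F_q}\F_q^s$, so the coset graph is a bilinear forms graph
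\cite[Sec.~9.5]{BCN}. The case $r=1$ gives the lifted Hamming codes.

For a word $\bx$ and a set $W$ of positions, the {\em $W$-face} $F(\bx,W)$
consists of the words which agree with $\bx$ outside $W$. An $\{i\}$-face is
called an {\em $i$-clique}, or simply a {\em clique}.

\begin{lem}\label{lem:oa}
Let $Q=q^m$ and $1\leq j\leq m$, and let $C\subseteq\Sigma^{[j]}$ be completely
regular with array $I_q(j,m)$. Then the dual distance of $C$ is $q^{j-1}$, and
the corresponding term of its dual distance distribution is $[j](Q-1)$. In every
$W$-face with $|W|>[j-1]$ the proportion of codewords is $Q^{-j}$.
\end{lem}

\begin{proof}
The size and the distance distribution of a completely regular code are
determined by its length, alphabet and array \cite{Neum}, so they are those of
$L_q(j,m)$. The words of the dual of $L_q(j,m)$ are the $\F_q$-linear maps
$\F_q^j\to\F_Q$, evaluated at the columns of $H^q_j$. The $[j](Q-1)$ maps of
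rank one give weight $q^{j-1}$, and maps of larger rank give larger weights. By
Delsarte's theorem \cite{Del}, $C$ is an orthogonal array of strength
$q^{j-1}-1=[j]-[j-1]-1$.
\end{proof}

\begin{lem}[\cite{ABH}]\label{lem:abh}
If four quasigroup operations on a set satisfy
$P_1(P_2(x,y),z)=P_3(x,P_4(y,z))$ for all $x,y,z$, then they are all isotopic to
one group.
\end{lem}

\section{Kronecker products of arbitrary matrices}

The next lemma develops an idea of \cite{RZ2}, where vectors of weight two are
compared according to whether a codeword of minimum weight covers them.

\begin{lem}\label{lem:cover}
Let $\Cay(\tilde V,\tilde S)$ and $\Cay(V,S)$ be distance-regular graphs on
abelian groups, and let a homomorphism $\pi:\tilde V\to V$ map $\tilde S$
bijectively onto $S$. Suppose that $\ker\pi$ is nonzero and has minimum weight
$\delta\geq4$. Then to every $w\in\tilde V$ of weight two one can add $\delta-2$
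elements of $\tilde S$ so as to obtain an element of $\ker\pi$ of weight
$\delta$.
\end{lem}

\begin{proof}
Since $\delta\geq 4$, the vertex $\pi(w)$ has weight two. In a distance-regular
graph the number of walks of a given length between two vertices depends only
on their distance. Hence the number of sequences $(s_1,\ldots,s_{\delta-2})$ in
$\tilde S$ with $w+\sum s_i\in\ker\pi$ does not depend on $w$, and neither does
the number of those with $w+\sum s_i=0$. The difference is positive for some
$w$, hence for all $w$.
\end{proof}

\begin{theo}\label{th:kron}
Let $A$ and $B$ be projective matrices over $\F_Q$ of ranks $r,s\geq2$. The code
$C(A\otimes B)$ is completely regular if and only if, possibly after exchanging
the factors, one of the following holds:
\begin{enumerate}
\item $A=H^Q_r$ and $B=H^q_s$, where $\F_q$ is a subfield of $\F_Q$;
\item $A=H^Q_r$ and $s=2$;
\item $A=Id_r$ and $B=Id_t\otimes H^Q_e$, where $t,e\geq1$ and $te=s$.
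\end{enumerate}
It is completely transitive if and only if 1) holds with $q=Q$, or 3) holds.
\end{theo}

\begin{proof}
The codes in 1) are completely regular by Lemma~\ref{lem:known}. In 2) the set
$S\cup\{0\}$ is a union of pairwise complementary subspaces, so the coset graph
is a strongly regular Latin square graph (family SU2 in \cite{CK}). In 3) the
code is a direct sum of equal Hamming codes \cite{Sole}, and its coset graph is
a Hamming graph.

Conversely, let the code be completely regular, and let $\cA,\cB$ be the point
sets of $A,B$. A {\em secant} of a set is a line containing at least two of its
points. Take a secant $L$ of $\cA$ with $k$ points $\alpha_1,\alpha_2,\ldots$ of
$\cA$, and a secant $M$ of $\cB$ with $l$ points $\beta_1,\beta_2,\ldots$ of
$\cB$. For a vector of weight two, $c_2$ counts its ordered decompositions into
two elements of $S$.

For $\lambda\in\F_Q^*$ the tensor
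$w=\alpha_1\otimes\beta_1+\lambda\alpha_2\otimes\beta_2$ has rank two. Its
decompositions $\alpha\otimes\beta+\alpha'\otimes\beta'$ correspond to the
ordered pairs of distinct points $\alpha,\alpha'$ of $L$. As points,
$\beta'=g_\lambda(\alpha)$ and $\beta=g_\lambda(\alpha')$, where
$g_\lambda(x\alpha_1+y\alpha_2)=\lambda x\beta_2-y\beta_1$. Thus
$c_2=\tau(\tau-1)$ with $\tau=|g_\lambda(L\cap\cA)\cap\cB|$, and $\tau$ is
independent of all choices. A point of $L\setminus\{\alpha_1,\alpha_2\}$ is sent
to a given point of $M\setminus\{\beta_1,\beta_2\}$ for exactly one $\lambda$.
Therefore
\begin{equation}\label{eq:tau}
(Q-1)(\tau-2)=(k-2)(l-2).
\end{equation}
If $\beta\notin\cB$ lies on a secant of $\cB$, then $\alpha_1\otimes\beta$ also
has weight two, and so
\begin{equation}\label{eq:sec}
\sum_{M\ni\beta}|M\cap\cB|\,(|M\cap\cB|-1)\leq\tau(\tau-1).
\end{equation}

{\em Case $\tau=2$.} By (\ref{eq:tau}) we may assume that no three points of
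$\cA$ are collinear. By (\ref{eq:sec}) each secant of $\cB$ contains $2$ or
$Q+1$ of its points, and a point outside $\cB$ is on at most one secant. So two
intersecting lines contained in $\cB$ span a plane contained in $\cB$. Hence
$\cB$ is partitioned into subspaces $U_1,\ldots,U_t$, and three collinear points
of $\cB$ always lie in one $U_i$.

Let $\tilde V$ be the group of arrays $(u_{\alpha,i})$, with rows $\alpha\in\cA$
and entries $u_{\alpha,i}\in U_i$. Let $\tilde S$ consist of the arrays with one
nonzero entry, and let $\pi$ send an array to $\sum\alpha\otimes u_{\alpha,i}$.
Let $d_A$ be the least size of a dependent subset of $\cA$, and let $d_B$ be the
least number of the $U_i$ whose sum is not direct. Both numbers are at least $4$,
possibly infinite. For an array in $\ker\pi$, either all row sums vanish, and
then each nonzero row has at least $d_B$ nonzero entries, or at least $d_A$ row
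sums are nonzero. Thus $\ker\pi$ has minimum weight $\delta=\min\{d_A,d_B\}$. An
element of weight $\delta$ either lies in a single row, or has one entry in each
row of a minimal dependent subset of $\cA$, in which case its entries are
proportional.

Since $\delta\geq4$, a nonzero element of $\alpha\otimes U_i$ has $|U_i|-2$
common neighbors with $0$ in the coset graph. So all $U_i$ have the same size,
and $\Cay(\tilde V,\tilde S)$ is a Hamming graph. An array with two
nonproportional entries in different rows cannot be completed as in
Lemma~\ref{lem:cover}. Hence $\ker\pi=0$, which is case 3).

{\em Case $\tau>2$.} By (\ref{eq:tau}), $k$ and $l$ are constants larger than
$2$. If both are at most $Q$, then (\ref{eq:tau}) gives $\tau<l$ and
(\ref{eq:sec}) gives $l\leq\tau$. So we may assume that $k=Q+1$. Then $A=H^Q_r$
and $\tau=l$, and by (\ref{eq:sec}) a common point of two secants of $\cB$
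belongs to $\cB$. If $s=2$ we have case 2), so let $s\geq3$. The plane spanned
by three noncollinear points of $\cB$ meets $\cB$ in a subplane of order
$q=l-1$. A subplane of $PG(2,Q)$ is coordinatized by a subfield, so
$\F_q\subseteq\F_Q$ and this subplane is projectively equivalent to $PG(2,q)$.

Choose an $\F_q$-subspace $E\subseteq\F_Q^s$ of largest dimension whose
one-dimensional $\F_q$-subspaces represent distinct points of $\cB$. Its
dimension is at least three. Suppose that $\beta\in\cB$ is not represented. A
line through two represented points already has $q+1$ of them, so it does not
contain $\beta$. Fix a nonzero $e_0\in E$ and scale $\beta$ so that
$\beta+e_0\in\cB$. For $e\in E\setminus\F_qe_0$, the point $\beta+e$ lies on the
distinct secants $\langle\beta,e\rangle$ and $\langle\beta+e_0,e-e_0\rangle$,
hence in $\cB$. Exchanging the roles of $e$ and $e_0$, we get $\beta+e\in\cB$ for
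all $e\in E$. These points are distinct and new, because $\beta$ is not in the
$\F_Q$-span of two vectors of $E$. So $E+\F_q\beta$ contradicts the choice of
$E$, and $E$ represents all of $\cB$.

Now let $\tilde V=\F_Q^r\otimes_{\F_q}E$, let $\tilde S$ be its set of tensors of
rank one, and let $\pi$ be the natural map onto $\F_Q^r\otimes_{\F_Q}\F_Q^s$.
Suppose that $\ker\pi\neq0$. Its minimum weight $\delta$ is the least size of a
subset of $E$ which is independent over $\F_q$ and dependent over $\F_Q$. Since
secants have only $q+1$ points of $\cB$, we have $\delta\geq4$. If
$\sum_{i=1}^\delta x_i\otimes e_i\in\ker\pi$ has weight $\delta$, then the $e_i$
form a minimal dependent set over $\F_Q$, so the $x_i$ are proportional over
$\F_Q$. This contradicts Lemma~\ref{lem:cover} for
$w=x_1\otimes e_1+x_2\otimes e_2$, with both pairs $x_1,x_2$ and $e_1,e_2$
independent over $\F_Q$. Hence $\ker\pi=0$ and $\dim E=s$, which is case 1).

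Finally, we consider complete transitivity. In case 1) with $q=Q$ it is provided
by $GL(r,Q)\times GL(s,Q)$, and in case 3) by $GL(e,Q)\wr S_{rt}$. In all
remaining cases $\cB$ has a secant $M$ with $3\leq l\leq Q$. For
$\beta\in M\setminus\cB$, the vector $\alpha_1\otimes\beta$ has weight two and
lies on a line containing three columns of $A\otimes B$. No tensor of rank two
lies on such a line. So the vectors of weight two form at least two orbits.
\end{proof}

When one factor is an identity matrix, the code is a Cartesian power. Completely
regular Cartesian products were studied in \cite{KLMT}.

\begin{coro}\label{cor}
Consider projective matrices over $\F_Q$ of rank at least two.
\begin{enumerate}
\item A product of three or more of them defines a completely regular code if and
only if one factor is of the form $Id_t\otimes H^Q_e$ and the others are identity
matrices.
\item For $r\geq2$, the code $C(B)$ lifted to $\F_{Q^r}$ is completely regular if
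and only if $B$ is a Hamming matrix over a subfield of $\F_Q$, or has rank two,
or is an identity matrix.
\end{enumerate}
\end{coro}

\begin{proof}
A product of two or more factors has rank at least four and has a secant with
exactly two points. So, when any one factor is split off from a longer product,
only case 3) of Theorem~\ref{th:kron} can occur. This gives 1). For 2), the
lifted code has the same coset graph as $C(H^Q_r\otimes B)$.
\end{proof}

\begin{rem}\label{rem:corr}
The codes in case 1) of Theorem~\ref{th:kron} are stated to be completely
transitive in \cite{RZ3} and \cite[(F.21)]{BRZ}. This fails for $q<Q$. For
example, the columns of $H^4_2\otimes H^2_2$ fill three lines of a hyperbolic
quadric in $PG(3,4)$, and of the other points ten are on the quadric and sixty
are not. Also, the statement in \cite{RZ2} that only Hamming codes have
completely regular lifts needs the further cases of Corollary~\ref{cor}.
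\end{rem}

\section{The possible alphabets}

From now on codes are not assumed to be linear.

\begin{theo}\label{th:alph}
Let $2\leq\rho\leq m$ and let $Q\geq2$ be any integer. A completely regular code
of length $n$ with array $I_q(\rho,m)$ exists over an alphabet of size $Q$ if and
only if $q^\rho$ or $q^m$ is a power of $Q$, and
\[
n\geq n_0=\frac{(q^\rho-1)(q^m-1)}{(q-1)(Q-1)}.
\]
In this case it can be chosen linear. Such a code has $d=3$ if $n=n_0$, and $d=1$
otherwise.
\end{theo}

\begin{proof}
Let $C$ be such a code. Since $c_1=1$, a clique with two codewords is contained in
$C$. So $Q-1$ divides $b_0=n_0(Q-1)$, and $n\geq n_0$, with $d=1$ exactly when
$n>n_0$. Summing over the neighbors $\by$ of $\bx$, we get from (\ref{array})
\[
\sum_{\by}\big(q^{-\ell(\bx)}-q^{-\ell(\by)}\big)
=q^{\rho+m-1}q^{-\ell(\bx)}-\frac{q^\rho+q^m-1}{q}.
\]
Thus $q^{\rho+m-1}$ is a Laplacian eigenvalue of the Hamming graph, and hence a
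multiple of $Q$. Write $q=p^f$ and $Q=p^t$ with $p$ prime. As $Q-1$ divides
$(q^\rho-1)(q^m-1)$, we have
\[
p^t-1\leq(p^{\gcd(t,f\rho)}-1)(p^{\gcd(t,fm)}-1).
\]
This is impossible if both exponents are at most $t/2$. So $t$ divides $f\rho$ or
$fm$. If $n=n_0$, a word of level one has $q^\rho+q^m-q-2>Q-2$ neighbors of level
one, which together with $c_1=1$ gives $d=3$.

For existence we use a standard covering construction (see \cite{Bes}). Let
$R=Q^e$ be $q^m$ or $q^\rho$, and let $C_1$ be the code $L_q(\rho,m)$ or
$L_q(m,\rho)$, respectively, over $\F_R$. Let $\sigma$ be the syndrome map of
$H^Q_e$, with values in $\F_Q^e=\F_R$, and let $\pi$ be a permutation of $\F_R$.
The map
\begin{equation}\label{eq:conc}
(\bx_1|\bx_2|\bx_3|\cdots)\longmapsto
(\pi(\sigma\bx_1),\sigma\bx_2,\sigma\bx_3,\ldots)
\end{equation}
sends the neighbors of any word bijectively to the neighbors of its image. So the
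preimage of $C_1$ is completely regular with the same array. It has length $n_0$,
and it is linear if $\pi$ is the identity. Larger lengths are obtained by adding
zero columns.
\end{proof}

For prime $q$ the alphabets found in \cite{RZ3} are therefore the only ones. For
other $q$ there are more, such as $Q=8$ for $I_4(3,3)$.

\section{Codes of the shortest length}\label{sec:short}

The largest alphabet in Theorem~\ref{th:alph} gives the shortest length.
Throughout this section
\[
3\leq\rho\leq m,\qquad Q=q^m,\qquad n=[\rho],
\]
and $C\subseteq\Sigma^n$ is any completely regular code with array $I_q(\rho,m)$,
so that $b_j=(n-[j])(Q-q^j)$. We recover first a projective space on the
positions, and then a vector space structure on the alphabet. The first lemma is
the usual argument for Delsarte cliques.

\begin{lem}\label{lem:clique}
Every clique consists, for some $j<\rho$, of $q^j$ words of level $j$ and $Q-q^j$
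words of level $j+1$.
\end{lem}

\begin{proof}
Put $u_0=1$ and $u_{j+1}=-q^ju_j/(Q-q^j)$ for $j<\rho$. For a clique $K$ let
$u(K)=\sum_{\bx\in K}u_{\ell(\bx)}$. The sum of $u(K)$ over the $n$ cliques
through a word of level $j$ is
\[
c_ju_{j-1}+(nQ-b_j-c_j)u_j+b_ju_{j+1}=0.
\]
Multiplying by $u_j$ and summing over all words gives $\sum_Ku(K)^2=0$. A clique
has at most two levels, which are consecutive, so $u(K)=0$ gives the statement.
\end{proof}

Call the words of these two kinds {\em lower} and {\em upper}. Let $D(\bx)$ be the
set of positions $i$ such that $\bx$ is upper in its $i$-clique. If $\bx$ has
level $j$, then $|D(\bx)|=c_j/q^{j-1}=[j]$. If $\by$ is lower and $\bx$ is upper
in an $i$-clique, then
\begin{equation}\label{eq:mono}
D(\by)\subseteq D(\bx)\setminus\{i\},
\end{equation}
because a change in another position which lowers the level of $\by$ also lowers
that of $\bx$.

A $W$-face $F$ is {\em closed} if $D(\bx)\subseteq W$ for all $\bx\in F$. In
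particular, no codeword outside $F$ has a neighbor in $F$. The largest level $j$
in $F$ is its {\em rank}. A word $\bx\in F$ of level $j$ has $D(\bx)=W$, so
$|W|=[j]$. Shortest paths from words of $F$ to $C$ stay in $F$. Hence, by
Lemma~\ref{lem:clique}, $C\cap F$ is completely regular in $F$ with array
$I_q(j,m)$, and Lemma~\ref{lem:oa} applies to it.

\begin{lem}\label{lem:closed}
For every word $\bx$ the face $F(\bx,D(\bx))$ is closed.
\end{lem}

\begin{proof}
We use induction on $j=\ell(\bx)$. The cases $j=0,1,\rho$ are clear, so let
$2\leq j<\rho$. First we show that
\begin{equation}\label{eq:up}
D(\by)\subseteq D(\bz)\quad\mbox{if $\ell(\bz)\leq j$ and $\bz$ is upper in a
clique containing $\by$.}
\end{equation}
By induction we may assume that $\ell(\bz)=j$. Let the clique be an $i$-clique,
and let $Y$ be the set of its $q^{j-1}$ lower words. For distinct $\by,\by'\in Y$
the set $U=D(\by)\cap D(\by')$ has at most $[j-2]$ elements. Otherwise, by
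Lemma~\ref{lem:oa}, the subface $F(\by',U)$ of the closed face $F(\by',D(\by'))$
would contain a codeword. This codeword would lie outside the closed face
$F(\by,D(\by))$ and have a neighbor in it.

Let $\mu_k$ be the number of $\by\in Y$ with $k\in D(\by)$. Then
\[
\sum_k\mu_k=q^{j-1}[j-1],\qquad
\sum_k\mu_k^2\leq q^{j-1}\big([j-1]+(q^{j-1}-1)[j-2]\big)=q^{2j-3}[j-1].
\]
By the Cauchy--Schwarz inequality at least $q[j-1]=[j]-1$ of the $\mu_k$ are
nonzero. So (\ref{eq:mono}) gives $D(\bz)=\{i\}\cup\bigcup_{\by\in Y}D(\by)$ for
every upper word $\bz$ of the clique. This proves (\ref{eq:up}).

Let $W=D(\bx)$. Let $X$ be the set of words reachable from $\bx$ by steps which go
from an upper word of a clique to any word of that clique. The words $\by\in X$
have level at most $j$, and $D(\by)\subseteq W$ by (\ref{eq:up}). It remains to
show that, for $\by\in X$ and $k\in W$, the $k$-clique $K$ through $\by$ lies in
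$X$. We use induction on the number of steps, the case $\by=\bx$ being clear.

Let the last step go from $\by'$ to $\by$, in a position $i\in D(\by')$. If $k=i$
or $k\in D(\by)$ there is nothing to prove. Otherwise $\ell(\by)<j$. The
$k$-clique $K'$ through $\by'$ lies in $X$ by induction. The levels in $K$ and
$K'$ are at most $j$, so each of them has at least $Q-q^{j-1}>Q/2$ upper words.
Hence there are upper words $\bz\in K$ and $\bz'\in K'$ which differ only in
position $i$. By (\ref{eq:up}), $i\in D(\by')\subseteq D(\bz')$. So $\bz\in X$,
and then $K\subseteq X$.
\end{proof}

\begin{prop}\label{prop:geom}
The positions are the points of a projective space $\Pi$ of order $q$ and
dimension $\rho-1$ (for $\rho=3$, not assumed Desarguesian) such that $F(\bx,W)$
is closed for every $\bx\in C$ and every subspace $W$ of $\Pi$.
\end{prop}

\begin{proof}
Fix $\bx\in C$, and call $W$ a {\em flat} if $F(\bx,W)$ is closed. Single
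positions and intersections of flats are flats. A flat $W$ of rank $j$ and a
position $i\notin W$ lie in a flat of rank $j+1$: take a word of level $j$ in
$F(\bx,W)$, and apply Lemma~\ref{lem:closed} to an upper word of its $i$-clique.
So any two positions lie in a unique flat of size $q+1$, which we call a line. Any
three lie in a flat of size $q^2+q+1$, which is then a projective plane. Thus we
have a projective space, in which the flats are subspaces. It has $n$ hyperplanes,
and every subspace is an intersection of hyperplanes. So it suffices to find $n$
sets of size $[\rho-1]$ which are flats for all codewords at once.

For a set $Z$ of this size, define $g_Z(\by)$ so that $Q^{-\rho}(1+g_Z(\by))$ is
the proportion of codewords in $F(\by,Z)$. Then $g_Z\geq-1$, and by
Lemma~\ref{lem:oa} its sum over any $i$-clique with $i\notin Z$ is zero. Give
$\Sigma$ any abelian group structure. The complement of $Z$ has size $q^{\rho-1}$,
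the dual distance. So $g_Z$ is the part of the Fourier expansion of $Q^\rho 1_C$
formed by the characters whose support is this complement. Writing $\mathbb{E}$
for the mean over $\Sigma^n$, we get from Lemma~\ref{lem:oa}
\begin{equation}\label{eq:norm}
\sum_Z\mathbb{E}\,g_Z^2=n(Q-1).
\end{equation}

Let $p_Z$ be the proportion of words which lie in closed $Z$-faces. On such a face
$g_Z=Q-1$. So on an $i$-clique which meets it, with $i\notin Z$, the values of
$g_Z$ are $Q-1,-1,\ldots,-1$. These cliques form a proportion $Qp_Z$ of all
$i$-cliques. Hence
\begin{equation}\label{eq:pz}
\mathbb{E}\,g_Z^2\geq Q(Q-1)p_Z,
\end{equation}
with equality only if $g_Z$ vanishes on all other $i$-cliques.

Each word of level $\rho-1$ lies in exactly one closed face of rank $\rho-1$. Put
$P=\prod_{j=0}^{\rho-2}(Q-q^j)$. By (\ref{array}), such words form a proportion
$nP/Q^\rho$ of $\Sigma^n$, and a proportion $P/Q^{\rho-1}$ of each of these faces.
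So $\sum_Zp_Z=n/Q$, and (\ref{eq:norm}) forces equality in (\ref{eq:pz}) for all
$Z$. Therefore on each clique $g_Z$ vanishes everywhere or nowhere, and by
connectivity the same holds on $\Sigma^n$. If $g_Z=0$, then $p_Z=0$. Otherwise
$p_Z=1/Q$, and every $Z$-face which contains a codeword is closed. The second case
occurs for exactly $n$ sets $Z$.
\end{proof}

We write $ij$ for the line of $\Pi$ through $i$ and $j$. A {\em triple} is a set of
three collinear points, and a {\em quadrangle} is a set of four coplanar points, no
three collinear. We have the following facts.
\begin{itemize}
\item[(a)] If $Z$ is a hyperplane and $i\notin Z$, two codewords which agree
outside $Z\cup\{i\}$ also agree at $i$, because their $Z$-faces are closed.
Consequently, two codewords which agree outside an independent set of points are
equal.
\item[(b)] If $W$ is a triple or a quadrangle, $i\in W$ and $\bx\in C$, then
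$F(\bx,W)$ contains exactly one codeword with each symbol at $i$. Indeed, if $U$ is
the span of $W$, then $F(\bx,U)$ contains $Q^{|U|-|W|+1}$ codewords, and by (a) no
two of them agree outside $W\setminus\{i\}$.
\item[(c)] Fewer than $q^{\rho-1}$ coordinates of a codeword can be prescribed
arbitrarily, by Lemma~\ref{lem:oa}.
\end{itemize}

Let $\Sigma_i$ be the copy of the alphabet in position $i$. For $\bx\in C$ and a
triple $\{i,j,l\}$, define a bijection $\ph^{\bx}_{ij,l}:\Sigma_i\to\Sigma_j$ by
$y_i\mapsto y_j$, where $\by$ runs over the codewords of $F(\bx,\{i,j,l\})$. We
omit $\bx$ when it is fixed. Since $d=3$, different points $l$ give different maps.
Fact (a) implies:
\begin{itemize}
\item[(d)] If a hyperplane $Z$ meets $ij$ only in $l$, then every codeword $\by$ of
$F(\bx,Z\cup\{i,j\})$ satisfies $y_j=\ph^{\bx}_{ij,l}(y_i)$. So
$\ph^{\bx}_{ij,l}$ is unchanged when the codeword $\bx$ is changed inside a line
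which is skew to $ij$ or meets it only in $l$.
\end{itemize}
Let $i,j,k$ be a triangle, and let $l\in ij$ and $u\in jk$ be different from its
vertices. Put $t=kl\cap iu$ and $v=jt\cap ik$. Applying (b) and (d) to the
quadrangle $\{i,j,k,t\}$, we obtain
\begin{equation}\label{eq:ceva}
\ph_{jk,u}\,\ph_{ij,l}=\ph_{ik,v}.
\end{equation}
Any two of the points $l,u,v$ determine the third, independently of $\bx$.

The next observation will be used twice.
\begin{itemize}
\item[(e)] Let $X,Y,T$ be nonempty sets of bijections, of equal finite size, with
$YX\subseteq T$. Then $\ph^{-1}X=\psi^{-1}T$ for all $\ph\in X$, $\psi\in T$, and
this set is a group.
\end{itemize}
Indeed, $\psi=\chi\ph$ and $T=\chi X$ for some $\chi\in Y$. So $\ph^{-1}X$ is
independent of $\ph$, which makes it closed under composition.

For fixed $\bx$, let $\Psi_{ij}$ be the set of the $q-1$ maps $\ph_{ij,l}$. By
(\ref{eq:ceva}) and (e), $\Gamma_i=\ph_{ij,l}^{-1}\Psi_{ij}$ is a group of
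permutations of $\Sigma_i$ which does not depend on $j$ or $l$.

In the next proof a complete quadrilateral produces a group, as in Mat\'u\v{s}'s
work on partition representations of matroids \cite{Mat}. Automorphisms without
fixed points arise in a similar way in \cite{MB}.

\begin{lem}\label{lem:harm}
Let $\rho=3$ and let $q$ be odd. For every triple $\{i,j,l\}$ there is a point
$l^*\in ij\setminus\{i,j,l\}$ such that $\ph^{\bx}_{ij,l}$ is unchanged when the
codeword $\bx$ is changed inside a line which meets $ij$ only in $l^*$.
\end{lem}

\begin{proof}
Fix $\bx$. Let $i,j,k$ be a triangle, and let a line $Z$ missing its vertices meet
$ij,jk,ik$ in $l,u,v$. We claim that
\[
\gamma=\ph_{ki,v}\,\ph_{jk,u}\,\ph_{ij,l}
\]
is the only involution of $\Gamma_i$. It belongs to $\Gamma_i$ by (\ref{eq:ceva}).

Since $|C|=Q^{n-3}$, fact (a) shows that the coordinates outside any triangle can
be prescribed arbitrarily. So, for the codewords $\by$ of
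$F(\bx,\{i,j,k,l,u,v\})$, any two of these six coordinates are free, and so are
$y_j,y_k,y_v$. Fact (a) for the lines $jk$, $Z$, $ik$, $ij$ gives quasigroups with
\[
y_l=P_1(y_i,y_v),\quad y_i=P_2(y_j,y_k),\quad
y_l=P_3(y_j,y_u),\quad y_u=P_4(y_k,y_v).
\]
By Lemma~\ref{lem:abh} we can identify $\Sigma_i,\Sigma_j,\Sigma_k$ with a group $G$
so that the second relation is $y_iy_jy_k=1$. Replacing these coordinates by
$y_ix_i^{-1}$, $x_iy_jx_k$, $x_k^{-1}y_k$, we may assume that $x_i=x_j=x_k=1$. By (a)
the relation holds for all codewords of $F(\bx,Z\cup\{i,j,k\})$. Each factor of
$\gamma$ is now the inversion of $G$. So $\gamma$ is the inversion, which is an
involution because $|G|=Q$ is odd. Also $\Psi_{ij}=\Psi_{ik}=\Gamma_i$.

Let $\alpha=\ph_{ij,l'}$ with $l'\neq l$, and put $t=kl'\cap Z$. The codewords of
$F(\bx,\{i,j,k,t\})$ show that $g\,\alpha(g)\,\beta(g)=1$ for some
$\beta\in\Psi_{ik}$ and all $g\in G$. So the map $g\mapsto g\,\alpha(g)$ is
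$\gamma\beta\in\Gamma_i$. For $\alpha=\gamma$ it is the constant map $\varepsilon$
with value $1$. Composing on the right with elements of $\Gamma_i$, we see that
$N=\Gamma_i\cup\{\varepsilon\}$ is closed under pointwise multiplication, and so is a
group. If $\delta\in\Gamma_i$ is an involution, then $\nu\mapsto\nu\circ\delta$ is an
automorphism of $N$ of order two which fixes only $\varepsilon$. Such an automorphism
of a finite group inverts every element. Taking for $\nu$ the identity map gives
$\delta=\gamma$, as claimed.

Thus $\gamma$ depends only on $i$ and $\bx$. It can be computed from any line $Z$
missing $i$, so by (d) it is unchanged when $\bx$ is changed inside any such line.
Now, for the given triple, fix $k$ and $Z\ni l$ as above. By (\ref{eq:ceva}),
$\ph_{kj,u}\ph_{ik,v}=\ph_{ij,l^*}$ for a point $l^*$ independent of $\bx$. Then
$\ph_{ij,l}=\ph_{ij,l^*}\gamma$, so $l^*\neq l$. A change of $\bx$ inside a line
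meeting $ij$ only in $l^*$ preserves both factors.
\end{proof}

\begin{lem}\label{lem:local}
Suppose that $\rho\geq4$, or $q$ is odd, or $q=2$. Then $\ph^{\bx}_{ij,l}$ depends
on $\bx$ only through $x_i$ and $x_j$.
\end{lem}

\begin{proof}
Put $L=ij$. Call a line {\em neutral} if changing a codeword inside it never changes
$\ph_{ij,l}$. We list $l$ and all points outside $L$, beginning with a basis of
$\Pi$, so that each later point lies on a neutral line with two earlier points.

Choose a hyperplane $Z$ with $Z\cap L=\{l\}$, and a point $o\notin Z\cup L$. Begin
with $o$ and a basis of $Z$. All lines of $Z$ are neutral by (d), so we can list the
rest of $Z$.
\begin{itemize}
\item Let $\rho\geq4$. A point outside $Z$ and outside the plane
$\langle L,o\rangle$ is joined to $o$ by a line which is skew to $L$ and meets $Z$.
List all these points, and let $o'$ be one of them. Each remaining point is joined
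to $o'$ by a line which is skew to $L$ and meets $Z$.
\item Let $\rho=3$. List the rest of the neutral line $ol$. For $q=2$ this completes
the list. For odd $q$, each remaining point is joined to $l^*$ by a line which is
neutral by Lemma~\ref{lem:harm}, and which meets $Z$ and $ol$ in distinct points.
\end{itemize}
Let two codewords $\bx,\bx'$ agree on $L$. Go through the list backwards. At each
point outside the basis, use (b) to make $\bx$ agree with $\bx'$, changing only this
point and two earlier points on a neutral line. In the end the two codewords agree
outside the basis, and so are equal. Hence $\ph^{\bx}_{ij,l}$ depends only on the
restriction of $\bx$ to $L$.

It does not depend on $x_l$, because $x_l$ can be given any value by a change inside
another line through $l$. This settles the case $q=2$. Let $q\geq3$, take
$l'\in L\setminus\{i,j,l\}$, and put $\theta=\ph_{ij,l'}^{-1}\ph_{ij,l}$. For a point
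$k\notin L$, relation (\ref{eq:ceva}) gives $\theta=\ph_{ik,v'}^{-1}\ph_{ik,v}$ with
$v,v'$ independent of $\bx$. So $\theta$ is determined by the restriction of $\bx$ to
$L$, and also by its restriction to $ik$. These lines have $2q+1<q^{\rho-1}$ points
together, so by (c) $\theta$ depends only on $x_i$. Therefore
$\ph_{ij,l}=\ph_{ij,l'}\theta$ does not depend on $x_{l'}$ either.
\end{proof}

\begin{prop}\label{prop:rigid}
If $\rho\geq4$, or $q$ is odd, or $q=2$, then $C$ is equivalent to $L_q(\rho,m)$.
\end{prop}

\begin{proof}
Put $\Phi_{ij,l}=\{\ph^{\bx}_{ij,l}:\bx\in C\}$. All codewords in one
$\{i,j,l\}$-face give the same map. So, by Lemma~\ref{lem:local} and (c), exactly one
member of $\Phi_{ij,l}$ sends a given symbol to a given symbol. Since $x_i,x_j,x_k$
can be prescribed, (\ref{eq:ceva}) gives
$\Phi_{jk,u}\Phi_{ij,l}\subseteq\Phi_{ik,v}$. By (e), the set
$G_i=\ph^{-1}\Phi_{ij,l}$, where $\ph\in\Phi_{ij,l}$, is a regular permutation group
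on $\Sigma_i$ which depends only on $i$. Moreover $\ph G_i\ph^{-1}=G_j$. The
centralizer $R_i$ of $G_i$ in the symmetric group is regular as well.

Let $r\in R_i$. Consider the map of $\Sigma^n$ which acts in the positions $i,j,l$ as
\begin{equation}\label{eq:trans}
r,\qquad \ph r\ph^{-1}\in R_j,\qquad \psi r\psi^{-1}\in R_l
\qquad(\ph\in\Phi_{ij,l},\ \psi\in\Phi_{il,j}),
\end{equation}
and trivially elsewhere. It does not depend on the choice of $\ph$ and $\psi$. So it
sends each $\bx\in C$ to the codeword of $F(\bx,\{i,j,l\})$ with symbol $r(x_i)$ at
$i$, and it preserves $C$. The commutator of two such maps, on different lines
through $i$, preserves $C$ and acts only in position $i$. Since $d=3$, it is trivial.
Hence $R_i$ is abelian.

Fix a codeword, call it $\bo$, and make each $\Sigma_i$ an abelian group with this
zero and with translation group $R_i$. The maps (\ref{eq:trans}) are then the
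translations by the codewords supported on triples. The elimination in the proof of
Lemma~\ref{lem:local}, now with all points and lines allowed, shows that they
generate a group transitive on $C$. So $C$ is an additive group, generated by the
codewords supported on triples.

From now on take $\bx=\bo$, so that all maps $\ph_{ij,l}$ are group isomorphisms.
Identify each $\Sigma_j$ with $\Sigma=\Sigma_1$ by a member of $\Psi_{1j}$. By
(\ref{eq:ceva}), every $\Psi_{ij}$ becomes the group $\Gamma=\Gamma_1$. Subtract two
codewords supported on different triples through $i$, both with entry $y$ at $i$.
\begin{itemize}
\item For triples $\{i,j,l\}$ and $\{i,j,l'\}$, the difference is supported on
$\{j,l,l'\}$. Comparing its entries at $j$ and $l$ gives
$\ph_{ij,l}-\ph_{ij,l'}=\ph_{lj,l'}\ph_{il,j}\in\Gamma$.
\item For triples $\{i,j,l\}$ and $\{i,k,v\}$ on different lines, the difference is
supported on a quadrangle. By (d), $-\ph_{ik,v}=\ph_{jk,u}\ph_{ij,l}$ with
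$u=jk\cap lv$. So $-1\in\Gamma$.
\end{itemize}
Thus $\Gamma\cup\{0\}$ is a division ring of endomorphisms of $\Sigma$ with $q$
elements. By Wedderburn's theorem it is $\F_q$. The generators of $C$ have entries
$(y,\alpha y,\beta y)$ with $\alpha,\beta\in\F_q$ and arbitrary $y\in\Sigma$. So
$C=C_0\otimes_{\F_q}\Sigma$ for a linear code $C_0$ over $\F_q$. This code has length
$[\rho]$, redundancy $\rho$ and minimum distance $3$, so it is a Hamming code.
\end{proof}

\section{Nonequivalent codes with the same intersection array}

The case omitted in Proposition~\ref{prop:rigid} is a true exception. To recognize
nonadditive codes we use the following property, which holds for additive codes and
is preserved by equivalence:
\begin{itemize}
\item[$(*)$] if two codewords differ from a codeword $\bx$ in disjoint sets of
positions, then making both changes in $\bx$ gives a codeword.
\end{itemize}

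Let $q$ be even, and let $H=H^q_3$ have columns $h_i=(h_{i1},h_{i2},h_{i3})^t$. For a
Hamming codeword $\by$ put
\[
\Omega(\by)=\sum_iy_i^2\,(h_{i2}h_{i3},\ h_{i1}h_{i3},\ h_{i1}h_{i2})^t\in\F_q^3.
\]
Write a word of length $q^2+q+1$ over $\Sigma=\F_q^m$ as a matrix with rows
$\by_1,\ldots,\by_m$, and denote the vector product in $\F_q^3$ by $\times$.

\begin{prop}\label{prop:exotic}
Let $q\geq4$ be even and let $m\geq3$. The equations
\[
H\by_k=0\quad(k\neq3),\qquad H\by_3=\Omega(\by_1)\times\Omega(\by_2)
\]
define a completely regular code with array $I_q(3,m)$ which is not equivalent to any
additive code.
\end{prop}

\begin{proof}
The map $\Omega$ is additive. For a Hamming codeword $\by$, the symmetric matrix
$M=\sum y_i^2h_ih_i^t$ has zero diagonal, and $Mf=\Omega(\by)\times f$ for all
$f\in\F_q^3$. For $f\neq0$ let $L_f$ be the line $\{i:f\cdot h_i=0\}$. If $\by$ is
supported on $L_f$, then $Mf=0$, so $\Omega(\by)$ is a multiple of $f$.

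Say that a word {\em satisfies} $f\neq0$ if
\[
f\cdot H\by_k=0\quad(k\neq3),\qquad
f\cdot H\by_3=\det\big(f,\Omega(\tilde\by_1),\Omega(\tilde\by_2)\big),
\]
where $\tilde\by_1,\tilde\by_2$ are Hamming codewords which agree with $\by_1,\by_2$
outside $L_f$. They exist by the first equations, and by the previous paragraph the
determinant does not depend on their choice. So the condition involves only the
positions outside $L_f$. If $i\notin L_f$, exactly one word of each $i$-clique
satisfies $f$, as we see by solving first for the rows $k\neq3$ and then for the
third row.

The vectors satisfied by a given word form, together with $0$, a subspace. This is
clear if $H\by_1$ and $H\by_2$ are independent, for then all these vectors are
proportional. Otherwise both syndromes are multiples of one column $h_i$. Correcting
position $i$, if necessary, gives $\tilde\by_1,\tilde\by_2$ which serve for all $f$
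orthogonal to both syndromes, and the conditions become linear in $f$. Let
$\lambda(\bx)$ be the codimension of this subspace for the word $\bx$. Our code is the
set where $\lambda=0$.

All words of an $i$-clique satisfy the same vectors $f$ orthogonal to $h_i$. Let these
form a subspace of dimension $2-j$. Each of the $q^2$ vectors with $f\cdot h_i=1$ is
satisfied by exactly one word of the clique, and a word satisfies either none or
$q^{2-j}$ of them. So $q^j$ words of the clique have $\lambda=j$, and the other
$q^m-q^j$ have $\lambda=j+1$. A word $\bx$ is of the second kind exactly when $h_i$ is
orthogonal to all the vectors it satisfies, that is, for $[\lambda(\bx)]$ positions
$i$. It follows that $\lambda$ is the distance to the code, and that
$c_j=q^{j-1}[j]$ and $b_j=([3]-[j])(q^m-q^j)$.

A Hamming codeword of weight three, with nonzero terms $y_ih_i$ equal to $u,v,u+v$, has
$M=uv^t+vu^t\neq0$. Since $q\geq4$, there are two such codewords $\by,\by'$ with
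disjoint supports on different lines, and then $\Omega(\by)\times\Omega(\by')\neq0$. The
zero word and the words with rows $(\by,\bo,\bo,\ldots)$ and $(\bo,\by',\bo,\ldots)$
belong to our code, but $(\by,\by',\bo,\ldots)$ does not. So $(*)$ fails.
\end{proof}

The smallest of these codes has length $21$ over an alphabet of size $64$. We can now
settle the question of uniqueness for all parameters with $\rho\geq3$.

\begin{theo}\label{th:uniq}
Let $3\leq\rho\leq m$, and let $q^\rho$ or $q^m$ be a power of $Q$. Consider all
completely regular codes, linear or not, with $d=3$ and array $I_q(\rho,m)$ over an
alphabet of size $Q$. Then:
\begin{enumerate}
\item If $Q=q^m$, and moreover $\rho\geq4$, or $q$ is odd, or $q=2$, all these codes
are equivalent to $L_q(\rho,m)$.
\item In every other case there is such a code which is not equivalent to a linear code
over $\F_Q$. In particular, the code is not unique.
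\end{enumerate}
\end{theo}

\begin{proof}
By Theorem~\ref{th:alph} these codes have length $n_0$, and one of them is linear. For
$Q=q^m$ the statements are Propositions~\ref{prop:rigid} and~\ref{prop:exotic}.

Next suppose that $R=Q^e$, with $e\geq2$, equals $q^\rho$ or $q^m$. Since $R\geq8$, we
can use in (\ref{eq:conc}) a permutation with $\pi(0)=0$ and
$\pi(\alpha+\beta)\neq\pi(\alpha)+\pi(\beta)$ for some $\alpha,\beta$. Take two words of
weight three in $C_1$, with first entries $\pi(\alpha)$ and $\pi(\beta)$, whose supports
meet only in the first position. They have preimages with disjoint supports, because
$\alpha$ is the syndrome of a vector of weight one and the other columns of $H^Q_e$ still
span $\F_Q^e$. The image of the sum of these preimages differs from a word of $C_1$ in
exactly one position, so it is not in $C_1$. Hence the preimage of $C_1$ violates $(*)$.

There remains the case $Q=q^\rho<q^m$. Fix a subspace $U\subset\F_q^m$ of dimension
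$\rho$. In $\F_q^m\otimes\F_q^\rho$ consider the subgroups $u\otimes\F_q^\rho$, for the
projective points $u$ outside $U$, and $U\otimes v$, for the projective points $v$ of
$\F_q^\rho$. They have order $Q$, and their nonzero elements partition the tensors of
rank one. So the kernel of the sum map on their direct product is an additive code whose
coset graph is the bilinear forms graph. It is therefore completely regular with array
$I_q(\rho,m)$. Take $u,u'\notin U$ with $0\neq u-u'\in U$, and any $v$. The codewords
supported on the positions $u,u',v$ are
\[
\big(u\otimes x,\ -u'\otimes x,\ (u'-u)\otimes x\big),\qquad x\in\F_qv.
\]
So this face contains exactly $q$ codewords, and $1<q<Q$. For a linear code over $\F_Q$
the number of codewords in a face is zero or a power of $Q$.
\end{proof}

\end{document}
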